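# A short proof that Lie isomorphisms of rings with three full idempotents are standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezushchak, Kashuba and Zelmanov proved that if the identity of a ring $A$ is a sum of three orthogonal full idempotents, then every Lie isomorphism $[A,A]\to[B,B]$ extends to the difference of a homomorphism and an anti-homomorphism with orthogonal images. We give a short, self-contained proof that writes down the graphs of these two maps. The same argument gives their theorems on non-unital rings and on derivations, with no idempotents required in the non-unital case.

## 1. Introduction

Rings are associative and not necessarily unital. For additive subgroups $U,V$ of a ring, $UV$ and $[U,V]$ denote the additive spans of the products $uv$ and of the commutators $uv-vu$. An idempotent $e\in A$ is *full* if $AeA=A$. A map $A\to B$ is *standard* if it equals $\psi_1-\psi_2$, where $\psi_1$ is a homomorphism, $\psi_2$ is an anti-homomorphism, and
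$$\psi_1(A)\psi_2(A)=\psi_2(A)\psi_1(A)=0 .$$

**Theorem 1** (Bezushchak–Kashuba–Zelmanov [2, Theorem 1]). *Let $A$ be a unital ring with pairwise orthogonal full idempotents $e_1,e_2,e_3$ whose sum is $1$, and let $B$ be any ring. Then every Lie ring isomorphism $\varphi\colon[A,A]\to[B,B]$ extends to a standard map $A\to B$.*

### Previous work

The problem goes back to Herstein [7]. For prime rings, under restrictions on the characteristic, it was solved by Martindale [9] in the presence of idempotents, and by Brešar [3] and Beidar, Brešar, Chebotar and Martindale [1] without them. Chebotar [6] obtained results in characteristic $2$. Theorem 1 assumes nothing about primeness or torsion.

To my knowledge, the only previous proof of Theorem 1 is the original one, which uses seventeen lemmas. It first shows, by examining Peirce components one at a time, that $\varphi$ is a "specialization" of a root-graded Lie ring. It then uses a universal graded central extension and a universal specialization. The latter is identified with $A\oplus A^{op}$ by means of a reduction of words, an involution and explicit lifts of idempotents.

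### What is new

The main contribution is a proof of Theorem 1 from three short lemmas (Sections 2–4). It uses no outside results, root systems, universal constructions or involutions.

The idea is as follows. Let $x\in e_iAe_j$ and $y\in e_jAe_k$, with $i,j,k$ distinct. Since $yx=0$, any standard extension of $\varphi$ must satisfy
$$\psi_1(xy)=\varphi(x)\varphi(y),\qquad \psi_2(xy)=\varphi(y)\varphi(x). \tag{$*$}$$
We take the subring of $A\times B$ generated by the pairs $(xy,\varphi(x)\varphi(y))$ and check that it is the graph of a map.

Section 5 derives Theorems 2 and 3 of [2] by the same argument. It also weakens their hypothesis in the non-unital case, where $A$ need no longer contain idempotents.

### Credit for ideas

The statement of Lemma 1 is from [2, §3], as are the commutator identities and the element $h$ in its proof. The shortcut there is a symmetry argument that confines the relevant products to a single Peirce row. This removes the componentwise analysis.

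Lemmas 2 and 3 replace the universal specialization. Splitting a map into two orthogonal parts goes back to the work of Jacobson and Rickart [8] on Jordan homomorphisms. The subrings $P,Q$ below are analogous to the ideals attached to a Jordan homomorphism by Brešar [4], whose orthogonality is studied by Cao Minh Nam [5].

## 2. Notation

A *full Peirce decomposition of rank $n$* of a ring $A$ is an additive decomposition $A=\bigoplus_{i,j=1}^nA_{ij}$ such that
$$A_{ij}A_{jk}=A_{ik}\ \text{ for all } i,j,k,\qquad A_{ij}A_{kl}=0\ \text{ for } j\ne k$$
(compare the idempotent Peirce decompositions of [10]). In Theorem 1 we take $n=3$ and $A_{ij}=e_iAe_j$. We allow any $n\ge3$ in the notation only for the sake of Section 5.

Put $L=[A,A]$. The $A_{ij}$ with $i\ne j$ generate the ring $A$, because $A_{ii}=A_{ij}A_{ji}$.

*They also generate the Lie ring $L$.* They lie in $L$, since $A_{ik}=[A_{ij},A_{jk}]$ for distinct $i,j,k$. The identity $[xy,z]=[x,yz]+[y,zx]$ gives $L=\sum_{i\ne j}[A_{ij},A]$. Finally, for $i\neq j$, the group $[A_{ij},A_{kl}]$ lies in an off-diagonal component unless $(k,l)=(j,i)$.

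Fix a Lie isomorphism $\varphi\colon L\to[B,B]$. Write $x'=\varphi(x)$ and $X_{ij}=\varphi(A_{ij})$. The symbol $X_{ij}$ always presupposes $i\ne j$. We have
$$[X_{ij},X_{jk}]=X_{ik}\quad(i,j,k\text{ distinct}),\qquad [X_{ij},X_{kl}]=0\quad(j\ne k,\ l\ne i). \tag{1}$$

We use two symmetries. We may permute the indices. We may also *transpose*, that is, replace $(A,A_{ij},\varphi)$ by $(A^{op},A_{ji},-\varphi)$, which replaces $X_{ij}$ by $X_{ji}$.

## 3. Commuting components have zero product

**Lemma 1.** *Under the hypotheses of Theorem 1,*
$$X_{ij}X_{kl}=0\quad\text{whenever } j\ne k\text{ and } l\ne i. \tag{Z}$$

*Proof.* Let $R_i=\sum_jA_{ij}$ and $C_j=\sum_iA_{ij}$ be the rows and columns of $A$. By the Leibniz rule, $[U,V]Y=[U,VY]$ whenever $[U,Y]=0$. We apply this three times, together with (1). First,
$$X_{32}X_{13}=[X_{12},X_{31}]X_{13}=[X_{12},X_{31}X_{13}]\subseteq[B,B]=\varphi(L). \tag{2}$$
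Therefore
$$X_{12}X_{13}=[X_{13},X_{32}]X_{13}=[X_{13},X_{32}X_{13}]\subseteq\varphi([A_{13},L]).$$
So $X_{12}X_{13}=\varphi(W)$ for a unique subgroup $W$ of $L$, and $W\subseteq R_1+C_3$. Since $X_{12}X_{13}=X_{13}X_{12}$, the group $W$ is unchanged when we interchange the indices $2$ and $3$. Hence also $W\subseteq R_1+C_2$, and so
$$X_{12}X_{13}=\varphi(W),\qquad W\subseteq R_1. \tag{3}$$
In particular $A_{32}W=0$, and therefore
$$X_{12}X_{12}=[X_{32},X_{13}]X_{12}=[X_{32},\varphi(W)]=\varphi(WA_{32})\subseteq X_{12}. \tag{4}$$

Write $e_1=\sum_t u_tv_t$ with $u_t\in A_{13}$ and $v_t\in A_{31}$. The element $h=\sum_t[u_t,v_t]$ of $L$ lies in $e_1+A_{33}$, so $[h,x]=x$ for $x\in A_{12}$. Thus the derivation $[h',\,\cdot\,]$ of $B$ acts as $1$ on $X_{12}$, and hence as $2$ on $X_{12}X_{12}$. Since $X_{12}X_{12}\subseteq X_{12}$, this forces $X_{12}X_{12}=0$.

Now (4) gives $WA_{32}=0$, and by symmetry $WA_{23}=0$. Also $WA_{12}=[W,A_{12}]=0$, because $W\subseteq R_1$ and $X_{12}$ commutes with $X_{12}X_{13}$. As $A=(A_{12}+A_{23}+A_{32})A$, we get $WA=0$. Since $A$ is unital, $W=0$.

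Permuting indices, we obtain (Z) for $i=k$. Transposing, we obtain it for $j=l$. With three indices there are no other cases. ∎

## 4. The two graphs

In Lemmas 2 and 3 we assume only the setting of Section 2 and property (Z). For $i\ne k$ put
$$P_{ik}=\sum_{j\ne i,k}X_{ij}X_{jk},\qquad Q_{ik}=\sum_{j\ne i,k}X_{jk}X_{ij}.$$
For $n=3$ each sum has one term. Let $P$ be the subring of $B$ generated by all the $P_{ik}$, and $Q$ the subring generated by all the $Q_{ik}$.

**Lemma 2.**

(a) *$P_{ik}X_{lm}=0$ if $l\ne k$, and $Q_{ik}X_{lm}=0$ if $m\ne i$.*

(b) *$PQ=QP=0$.*

*Proof.* Transposition interchanges $P_{ik}$ and $Q_{ki}$, so it suffices to prove the first assertion in each part.

(a) Consider $X_{ij}X_{jk}X_{lm}$ with $i,j,k$ distinct and $l\ne k$. If $m\ne j$, then $X_{jk}X_{lm}=0$ by (Z). If $m=j$, then (1) and (Z) give
$$X_{ij}X_{jk}X_{lj}\subseteq (X_{ij}X_{lj})X_{jk}+X_{ij}X_{lk}=0 .$$

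(b) If $l\ne k$, then $P_{ik}Q_{lm}\subseteq P_{ik}(X_{lm}+P_{lm})=0$ by (a). If $l=k$, then $P_{ik}Q_{km}=\sum_{j\ne k,m}P_{ik}X_{jm}X_{kj}=0$, again by (a). ∎

Let $G$ be the subring of $A\times P$ generated by the pairs
$$(xy,\ x'y'),\qquad x\in A_{ij},\ y\in A_{jk},\quad i,j,k\text{ distinct}. \tag{5}$$
The first projection $G\to A$ is surjective. Let $K$ be its kernel.

**Lemma 3.** *$G=G^2$ and $KG=GK=0$.*

*Proof.* For $i\ne k$, let $G_{ik}\subseteq A_{ik}\times P_{ik}$ be the additive span of the pairs (5) with these $i$ and $k$. Since $x'y'-(xy)'=y'x'$, we have
$$p-a'\in Q_{ik}\quad\text{for all }(a,p)\in G_{ik}. \tag{6}$$

*Products of generators.* Let $i,j,k$ be distinct, $(a,p)\in G_{ij}$ and $(b,r)\in G_{jk}$. By (6) and Lemma 2,
$$pr-a'b'=p(r-b')+(p-a')b'\in PQ+Q_{ij}X_{jk}=0 .$$
So $(a,p)(b,r)=(ab,a'b')$. As $G_{ij}$ and $G_{jk}$ project onto $A_{ij}$ and $A_{jk}$, this proves the first of the formulas
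$$G_{ik}=\sum_{j\ne i,k}G_{ij}G_{jk},\qquad\qquad G_{ik}G_{lm}=0\quad(l\ne k). \tag{7}$$
The second follows from Lemma 2(a). In particular, $G=G^2$.

*Peirce decomposition of $G$.* Put $G_{ii}=\sum_{j\ne i}G_{ij}G_{ji}$. For distinct $i,j,k$, (7) gives
$$G_{ij}G_{ji}G_{ik}\subseteq G_{ik},\qquad G_{ki}G_{ij}G_{ji}\subseteq G_{ki}.$$
Consequently
$$G_{ij}G_{ji}G_{ij}=\sum_{k\ne i,j}(G_{ij}G_{ji}G_{ik})G_{kj}\subseteq G_{ij}.$$
Together these inclusions show that
$$G_{ii}G_{ik}\subseteq G_{ik},\qquad G_{ki}G_{ii}\subseteq G_{ki}\qquad(k\ne i). \tag{8}$$
Thus $\sum_{i,j}G_{ij}$ contains the generators of $G$ and is closed under right multiplication by them, so it equals $G$. Each $G_{ij}$ projects into $A_{ij}$, and the sum of the $A_{ij}$ is direct. Hence $K=\sum_{i,j}K_{ij}$, where $K_{ij}=K\cap G_{ij}$.

*The kernel.* If $i\ne k$, then $K_{ik}\subseteq 0\times Q$ by (6). Since $G\subseteq A\times P$, Lemma 2(b) gives $K_{ik}G=GK_{ik}=0$.

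For $l\ne m$, the products $K_{ii}G_{lm}$ and $G_{lm}K_{ii}$ lie in $K_{lm}$, by (7) and (8). Hence $K_{ii}G_{lm}G=GG_{lm}K_{ii}=0$. These $G_{lm}$ generate $G$, so $K_{ii}$ annihilates $G^2=G$ on both sides. ∎

**Proof of Theorem 1.** By Lemma 1, Lemmas 2 and 3 apply. Choose $g\in G$ projecting to $1\in A$. For $s,t\in G$ we have $gs-s\in K$, so $gst=st$. Since $G=G^2$, the element $g$ is a left identity of $G$. Therefore $K=gK=0$.

So $G$ is the graph of a homomorphism $\psi_1\colon A\to P$, and $\psi_1(xy)=x'y'$ for $x,y$ as in (5). Apply the same result to the Lie isomorphism $-\varphi\colon L\to[B^{op},B^{op}]$. It gives an anti-homomorphism $\psi_2\colon A\to Q$ with $\psi_2(xy)=y'x'$.

By Lemma 2(b), $\psi_1-\psi_2$ is standard, and in particular it is a Lie homomorphism. Moreover
$$(\psi_1-\psi_2)(xy)=[x',y']=\varphi(xy).$$
So $\psi_1-\psi_2$ agrees with $\varphi$ on every $A_{ik}$ with $i\ne k$, and these generate $L$. ∎

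If $A$ and $B$ are algebras over a commutative ring and $\varphi$ is linear, then both graphs are submodules, so $\psi_1$ and $\psi_2$ are linear.

## 5. Non-unital rings and derivations

The proof of Theorem 1 is complete. We now obtain the other two theorems of [2], starting with the definitions needed to state them.

For a ring $E$, let $\operatorname{Ann}E=\{z\in E: zE=Ez=0\}$. A surjective ring homomorphism $E\to C$ is an *annihilator extension* if $E=E^2$ and its kernel lies in $\operatorname{Ann}E$. Thus Lemma 3 says that $G\to A$ is an annihilator extension.

Every ring $C=C^2$ has a *universal* annihilator extension $\omega\colon\widehat C\to C$, which maps over $C$ to every other one. One can take $\widehat C=C\otimes_CC$, with $(a\otimes b)(c\otimes d)=ab\otimes cd$ and $\omega(a\otimes b)=ab$. The map to another extension sends $a\otimes b$ to the product of any lifts of $a$ and $b$.

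Take $C=A\oplus A^{op}$, and let $\theta\colon L\to C$ be the Lie homomorphism $\theta(a)=(a,-a)$. By Section 2, $L$ is perfect, meaning $L=[L,L]$. Let $u\colon\widehat L\to L$ be its universal central extension, so that $\widehat L$ is also perfect. The fibre product $L\times_C\widehat C$ maps onto $L$ with central kernel. Hence $\theta$ lifts to a Lie homomorphism $\widehat\theta\colon\widehat L\to\widehat C$ with $\omega\widehat\theta=\theta u$.

**Theorem 2.** *Let $A$ have a full Peirce decomposition of rank $n\ge4$. Let $\varphi\colon[A,A]\to[B,B]$ be a Lie isomorphism, and let $S$ be the subring of $B$ generated by $[B,B]$.*

(a) *If $\operatorname{Ann}S=0$, then $\varphi$ extends to a standard map.*

(b) *In general, there is a unique ring homomorphism $\chi\colon\widehat{A\oplus A^{op}}\to B$ with $\chi\widehat\theta=\varphi u$.*

Corollary 1 and Theorem 2 of [2] are the special case $A_{ij}=e_iAe_j$, where $e_1,e_2,e_3\in A$ are orthogonal idempotents, $e_4=1-e_1-e_2-e_3$ lies in the unital hull, and $Ae_iA=A$ for $1\le i\le4$.

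*Proof.* We first prove (Z). The proofs of (2)–(4) used neither an identity element nor idempotents, and they apply to any three distinct indices. So, by the Leibniz rule and (3),
$$X_{12}X_{13}=[X_{42},X_{14}]X_{13}=[X_{42},X_{14}X_{13}]\subseteq\varphi([A_{42},R_1])\subseteq X_{12}.$$
By symmetry $X_{12}X_{13}\subseteq X_{13}$. Hence $X_{12}X_{13}=0$, and $X_{12}X_{12}=0$ by (4). Permuting and transposing gives (Z) when $i=k$ or $j=l$.

It remains to treat four distinct indices. We start as in [2, Lemma 12]. By (2), $X_{42}X_{34}\subseteq\varphi(L)$, so
$$X_{12}X_{34}=[X_{14},X_{42}X_{34}]\subseteq\varphi\bigl(L\cap(R_1+C_4)\bigr).$$
Since $X_{12}X_{34}=X_{34}X_{12}$, the same holds with $R_3+C_2$ in place of $R_1+C_4$. Therefore $X_{12}X_{34}\subseteq X_{12}+X_{34}$.

For $x\in A_{13}$, $y\in A_{32}$ and $z\in A_{34}$ we already know that $y'z'=0$. So
$$0=[x',y'z']=(xy)'z'+y'(xz)'.$$
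Thus also $X_{12}X_{34}\subseteq X_{32}X_{14}\subseteq X_{32}+X_{14}$. It follows that $X_{12}X_{34}=0$, which proves (Z).

Now Lemmas 2 and 3 apply. The subring $P+Q$ of $S$ contains every $X_{ik}$, so it equals $S$. Let $H\subseteq A^{op}\times Q$ be the subring generated by the pairs $(xy,y'x')$, with $x,y$ as in (5). Apply Lemma 3 to $\varphi$ and to $-\varphi\colon L\to[B^{op},B^{op}]$. It shows that the first projections form an annihilator extension $\pi\colon G\times H\to C$.

Since $PQ=QP=0$, the sum of the second projections is a surjective homomorphism $\sigma\colon G\times H\to S$. Consequently
$$\sigma(\ker\pi)\subseteq\operatorname{Ann}S. \tag{9}$$

(a) If $\operatorname{Ann}S=0$, then (9) shows that $G$ and $H$ are graphs. We conclude as in Theorem 1.

(b) Choose a homomorphism $\lambda\colon\widehat C\to G\times H$ with $\pi\lambda=\omega$, and put $\chi=\sigma\lambda$. Let $\ell\in\widehat L$ satisfy $u(\ell)=xy$, with $x,y$ as in (5). Then $\lambda\widehat\theta(\ell)$ and $\bigl((xy,x'y'),-(xy,y'x')\bigr)$ have the same image under $\pi$. By (9),
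$$\chi\widehat\theta(\ell)\equiv x'y'-y'x'=\varphi u(\ell)\pmod{\operatorname{Ann}S}.$$
These elements $\ell$ include $\ker u$, and their images generate $L$, so they generate $\widehat L$. The Lie homomorphisms $\chi\widehat\theta$ and $\varphi u$ therefore agree modulo $\operatorname{Ann}S$. Hence they agree exactly on $[\widehat L,\widehat L]=\widehat L$.

For uniqueness, note that $\theta(x)\theta(y)=(xy,0)$ and $\theta(y)\theta(x)=(0,xy)$, so $\theta(L)$ generates $C$. Let $T$ be the subring generated by $\widehat\theta(\widehat L)$. Then $\widehat C=T+\ker\omega$, and so $\widehat C=\widehat C^{\,2}=T^2\subseteq T$. Thus $\chi\widehat\theta$ determines $\chi$. ∎

The next statement contains [2, Theorem 3]. The reduction to dual numbers is taken from there.

**Corollary 3.** *Let $A$ be as in Theorem 1, or as in Theorem 2 with $\operatorname{Ann}A=0$. Then every derivation $d$ of the Lie ring $[A,A]$ extends to a derivation of $A$.*

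*Proof.* The ring $\widetilde A=A\oplus\varepsilon A$, with $\varepsilon$ central and $\varepsilon^2=0$, satisfies the same hypotheses as $A$. It is generated by $[\widetilde A,\widetilde A]=L\oplus\varepsilon L$. By Theorem 1 or Theorem 2(a), the Lie automorphism $a+\varepsilon b\mapsto a+\varepsilon(b+d(a))$ of $L\oplus\varepsilon L$ extends to a standard map $\psi_1-\psi_2$.

For $x,y\in A$ as in (5), formula $(*)$ and $yx=0$ give $\psi_2(xy)\in\varepsilon A$. So $\psi_2(A)\subseteq\varepsilon A$, and $\psi_2(A)=\psi_2(A^2)=0$. Thus $\psi_1(a)=a+\varepsilon d(a)$ on $L$. Since $L$ generates $A$, we have $\psi_1(a)=a+\varepsilon D(a)$ on $A$ for an additive map $D$ extending $d$. Multiplicativity of $\psi_1$ says that $D$ is a derivation. ∎

**Remark.** Rank $3$ does not suffice for (Z) without an identity element, so the two cases above cannot be merged.

Let $F$ be a field of characteristic $2$, and let $A\subset M_4(F)$ consist of the matrices with zero last row. The idempotents $E_{11}$, $E_{22}$, $E_{33}+E_{44}$ of $M_4(F)$ give a full Peirce decomposition of $A$ of rank $3$. Write the elements of $A$ as $(M,v)$, with $M\in M_3(F)$ and $v\in F^3$. Then $L=\{(M,v):\operatorname{tr}M=0\}$.

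Put $c=(1,0,0)^{\mathsf T}$ and $\delta(M)=c\times M^{\mathsf T}c$. For traceless $M$, the cross product in characteristic $2$ satisfies
$$M(a\times b)=M^{\mathsf T}a\times b+a\times M^{\mathsf T}b.$$
Hence $\delta([M,N])=M\delta(N)-N\delta(M)$ for traceless $M,N$. So $\varphi(M,v)=(M,v+\delta(M))$ is an automorphism of $L$. However,
$$\varphi(E_{12})\varphi(E_{13})=(E_{12}+E_{34})(E_{13}+E_{24})=E_{14}\ne0 .$$
Thus (Z) fails. In particular $\varphi$ has no standard extension, since one would make this product equal to $\psi_1(E_{12}E_{13})+\psi_2(E_{13}E_{12})=0$.
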